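\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\CZFE}{\mathrm{CZF}_{Exp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\inn}{\mathrel{\varepsilon}}

\begin{document}

\title{On the Elementary Algebra of the Constructive Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A classical law of real algebra is usually shown to be
non-constructive by deriving an omniscience principle from it. We
prove that for universal laws this method is complete, and that the
principle can always be chosen equivalent to the law. Over CZF with
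Exponentiation in place of Subset Collection, every universal sentence
about $+$, $\cdot$ and $<$ is equivalent to a purely propositional
scheme about the signs of reals. One scheme serves for both the
Dedekind and the Cauchy reals. We then bound the complexity of deciding
which universal sentences have constructive proofs. The problem is
PSPACE-complete for linear inequalities, is hard for co-nondeterministic
exponential time already for quadratic ones, and is always solvable in
exponential space.
\end{abstract}

\section{Introduction}

Without countable choice there are at least two continua, the Dedekind
reals $\R^d$ and the Cauchy reals $\R^c$. Fourman and Hyland \cite{FH}
separated them in a topological model. Lubarsky and Rathjen \cite{LR}
showed that the gap can be one of size: in $\CZFE$, which is CZF with
Exponentiation in place of Subset Collection, $\R^c$ is a set and
$\R^d$ need not be. The present paper is about the algebra of these two
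ordered rings. Which of the classical laws survive, which set existence
principles matter for them, and what does one assume in adopting a law
that does not survive?

The last question has traditionally been answered one law at a time.
For Cauchy reals, trichotomy is equivalent to LPO, and each of
$x\le0\vee x\ge0$ and $xy=0\to x=0\vee y=0$ is equivalent to LLPO
(cf.\ \cite{BR}). These principles mention neither addition nor
multiplication. They are propositional laws restricted to $\Sigma^0_1$
statements, and they have a theory of their own (cf.\ \cite{HL}). We
show that the pattern has no exceptions.

Let $\varphi$ be a quantifier-free formula of ordered rings, with
implications nested arbitrarily. Write $\forall^d\varphi$ and
$\forall^c\varphi$ for its universal closure over $\R^d$ and over
$\R^c$. For a propositional formula $\theta(r_1,\dots,r_m)$, write
$\theta^d$ and $\theta^c$ for the corresponding closures of
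$\theta(y_1>0,\dots,y_m>0)$. We call these \emph{sign schemes}. The
results are as follows.

\begin{theorem}\label{elim}
From $\varphi$ one can compute a propositional formula $\theta_\varphi$
such that $\CZFE$ proves
\[
\forall^d\varphi\leftrightarrow\theta_\varphi^d
\qquad\text{and}\qquad
\forall^c\varphi\leftrightarrow\theta_\varphi^c .
\]
\end{theorem}

\begin{theorem}\label{dich}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\theta_\varphi$ is a theorem of intuitionistic propositional logic, IPC.
\item[(b)] $\CZFE$ proves $\forall^d\varphi$.
\item[(c)] $\mathrm{IZF}+\mathrm{DC}$ proves $\forall^c\varphi$.
\item[(d)] $\varphi$ is valid on every topological space.
\item[(e)] $\varphi$ is valid on $\R$.
\item[(f)] $\varphi$ is valid on Baire space.
\end{enumerate}
\end{theorem}

Call $\varphi$ \emph{constructive} if these conditions hold. By the two
theorems, a law that is not constructive is equivalent to the
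restriction of some non-theorem of IPC to statements about signs.

\begin{theorem}\label{compl}
\begin{enumerate}
\item The set of constructive formulas is polynomial-time reducible to
the classical theory of the real field, and so lies in {\rm EXPSPACE}.
\item For formulas with atoms of degree at most $1$, it is {\rm PSPACE}-complete.
\item For formulas with atoms of degree at most $2$, it is {\rm coNEXPTIME}-hard.
\end{enumerate}
\end{theorem}

Part 3 has no counterpart in either ingredient of the problem. IPC is
in PSPACE \cite{St}, and so is the classical universal theory of the
reals \cite{Ca}.

The subject begins with Scott \cite{Sc1,Sc2}, who introduced the model
over Baire space and decided its universal sentences about order. The
closest earlier work is Scowcroft's \cite{Sw1,Sw2,Sw3}. He used
semialgebraic geometry to decide classes of algebraic sentences in
Scott's model, and to turn classical facts into constructive proofs. In
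view of that work, no priority is claimed for the mere decidability of
universal sentences in Scott's model, or for the transfer lemmas of
Section 2.1. The contributions here are the elimination theorem and the
complexity bounds. Erd\'elyi-Szab\'o showed that Scott's model is
decidable as an ordered $\Q$-vector space \cite{E1} and undecidable as
an ordered ring \cite{E2}. Triangulations were used to relate polyhedra
to finite Kripke frames in \cite{BMMP}. Choice-free axiomatizations of
real algebra are studied in \cite{LM}.

After the preliminaries below, Section 2 proves Theorems \ref{elim} and
\ref{dich}, and Section 3 proves Theorem \ref{compl}. The metatheory is
ZFC, which we assume to be consistent.

\subsection{The Reals and Their Language}

For $\CZFE$ we follow \cite{LR}. A Dedekind real is a bounded, open,
located left cut in $\Q$. It is Cauchy if it is the limit of a sequence
of rationals with a modulus. Quantifiers over $\R^d$ are class
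quantifiers, and we never assume that $\R^d$ is a set.

Formulas are built with $\wedge,\vee,\to,\bot$ from atoms $p>0$, where
$p\in\mathbb Z[x_1,\dots,x_n]$ and $n\ge1$. Nothing is lost by this,
since $s\le t$ is $\neg(s-t>0)$, and $s=t$ is equivalent to
$s\le t\wedge t\le s$.

For a Cauchy real $y$, the statement $y>0$ has the form
$\exists k\,\alpha(k)=1$ for a binary sequence $\alpha$. Conversely,
that statement is equivalent to $\sum_k\alpha(k)2^{-k}>0$. So
$\theta^c$ says exactly that $\theta$ holds of all $\Sigma^0_1$
statements.

A set or function is \emph{semialgebraic} if it is definable without
parameters in the classical real field. By Tarski's theorem such a set
has a quantifier-free definition, and the theory of that field is
decidable.

\subsection{Topological Models}

Let $f:X\to\R^n$ be continuous. Put $\val{p>0}=\{t: p(f(t))>0\}$, and
extend this to all formulas by the Heyting operations on the open sets
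of $X$. Thus $t\notin\val{\psi\to\chi}$ iff every neighborhood of $t$
meets $\val\psi\setminus\val\chi$. We say that $\varphi$ is
\emph{valid on $X$} if $\val\varphi=X$ for every such $f$.

We use the following facts.
\begin{itemize}
\item \cite{FH,Gr} The topological model over any space $X$ satisfies
IZF. Its Dedekind reals are, locally, the continuous real functions,
and quantifier-free formulas receive the values just described. Over
$\R$ the Cauchy reals are the locally constant functions. Over Baire
space DC holds, so that $\R^c=\R^d$ there.
\item (McKinsey--Tarski, see \cite{RS}.) Let $X$ be $\R$ or Baire
space. If $\theta$ is not a theorem of IPC, then some assignment of
open subsets of $X$ gives $\theta$ a value other than $X$.
\end{itemize}

\section{Every Universal Law Is a Sign Scheme}

The idea is to triangulate $\R^n$ so that each atom is a union of open
stars. A point is then described, as far as $\varphi$ can tell, by the
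stars it lies in. Conversely, any statements about signs that behave
like the stars can be used as barycentric weights to define a point.
Some care is needed because we may not decide which simplex a point is
in.

\subsection{Semialgebraic Sets, Constructively}

\begin{lemma}\label{arith}
Let $A(u)$ and $B(u,v)$ be quantifier-free conditions on tuples.
Suppose that, for every real $u$ satisfying $A$, the set
$\{v:B(u,v)\}$ has nonempty interior. Then Heyting arithmetic, and
hence $\CZFE$, proves
\[
\forall u\in\Q^k\,\bigl(A(u)\to\exists v\in\Q^l\,B(u,v)\bigr).
\]
This includes the case $l=0$, in which the hypothesis says that $A$
implies $B$.
\end{lemma}

\begin{proof}
The hypothesis is a theorem of the theory of real closed fields. Peano
arithmetic proves that the real algebraic numbers satisfy each axiom of
that theory, and that the rationals are dense in them. So it proves the
conclusion. The conclusion is $\Pi^0_2$, and Peano arithmetic is
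$\Pi^0_2$-conservative over Heyting arithmetic \cite{Fr}.
\end{proof}

A \emph{box} is a product $Q=\prod_i(a_i,b_i)$ with rational $a_i<b_i$,
and $\bar Q$ is its closure. For a semialgebraic $U$, the assertion
$\bar Q\subseteq U$ is read as a quantifier-free condition on the
endpoints. It is therefore decidable. In the next two lemmas, every
classical fact about boxes is imported by Lemma \ref{arith}.

For a tuple $x$ of Dedekind reals, $x\in Q$ means $a_i<x_i<b_i$ for all
$i$. Every $x$ lies in some box. If two boxes contain $x$, their
intersection is a box containing $x$. By locatedness, a box containing
$x$ has sub-boxes with arbitrarily short sides that contain $x$.

\begin{definition}
For an open semialgebraic $U$, let $x\inn U$ mean that $x\in Q$ for
some box $Q$ with $\bar Q\subseteq U$.
\end{definition}

\begin{lemma}\label{opens}
Let $U,V\subseteq\R^n$ be open and semialgebraic, and let $p$ be a
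polynomial. $\CZFE$ proves the following for all tuples $x$ of Dedekind
reals.
\begin{enumerate}
\item $x\inn\R^n$ and $\neg(x\inn\emptyset)$.
\item $x\inn U\to x\inn V$, provided that $U\subseteq V$ classically.
\item $x\inn U\cap V\leftrightarrow x\inn U\wedge x\inn V$.
\item $x\inn U\cup V\leftrightarrow x\inn U\vee x\inn V$.
\item $x\inn\{p>0\}\leftrightarrow p(x)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts 1 to 3, and part 4 from right to left, are immediate.

For the rest of part 4, let $x\in Q$ and $\bar Q\subseteq U\cup V$. By
compactness there is a rational $\delta>0$ such that every sub-box of
$Q$ with sides below $\delta$ has its closure inside $U$ or inside $V$.
Choose such a sub-box containing $x$, and decide which case holds.

For part 5, note that $p$ has a rational Lipschitz constant on each
box. The same elementary estimate works for classical reals and for
Dedekind reals. If $x\in Q$ and $\bar Q\subseteq\{p>0\}$, then
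$p>\delta$ on $\bar Q$ for some rational $\delta>0$. Comparing $p(x)$
with the value at the center of a small sub-box containing $x$ gives
$p(x)>0$. Conversely, let $p(x)>2\delta>0$. A small enough box around
$x$ has $p>\delta$ at its center, and $p>0$ on its closure.
\end{proof}

Now let $U,W\subseteq\R^m$ be open and semialgebraic, and let
$g:U\setminus W\to\R^n$ be continuous and semialgebraic. For an open
semialgebraic $V\subseteq\R^n$, put
\[
V^g=U\setminus\{z\in U\setminus W: g(z)\notin V\}.
\]
This set is open and semialgebraic, and it agrees with $g^{-1}(V)$
outside $W$.

\begin{lemma}\label{maps}
Fix $g$ and finitely many such sets $V$. $\CZFE$ proves: if $y\inn U$
and $\neg(y\inn W)$, then there is a tuple $x$ of Dedekind reals such
that
\[
x\inn V\leftrightarrow y\inn V^g
\]
for each of the given $V$. If $y$ is Cauchy, then so is $x$.
\end{lemma}

\begin{proof}
Call a box $Q$ \emph{good} if $y\in Q$ and $\bar Q\subseteq U$. Good
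boxes exist, and they are closed under intersection. For good $Q$ the
compact set $\bar Q\setminus W$ is nonempty, since otherwise
$y\inn W$. By Bounded Separation we may form
\[
x_i=\{r\in\Q:\ g_i>r\text{ on }\bar Q\setminus W\text{ for some good }Q\}.
\]
Intersecting two good boxes shows:
\begin{equation}\label{upper}
\text{if $Q$ is good and $g_i\le s$ on $\bar Q\setminus W$, then $s\notin x_i$.}
\end{equation}

By compactness and (\ref{upper}), $x_i$ is bounded and open. Given
$r<s$, uniform continuity provides a good $Q$ such that $g_i$ varies by
less than $s-r$ on $\bar Q\setminus W$. On this set either $g_i>r$ or
$g_i<s$, and we can decide which. So $r\in x_i$ or $s\notin x_i$, and
$x_i$ is a Dedekind real.

We claim that, for every box $B\subseteq\R^n$,
\begin{equation}\label{boxes}
x\in B\quad\leftrightarrow\quad
g(\bar Q\setminus W)\subseteq B\text{ for some good }Q .
\end{equation}
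From right to left, use compactness and (\ref{upper}). From left to
right, let $a_i<x_i<b_i$. Then $g_i>a_i$ on some good box, by
definition. Take $s<b_i$ with $s\notin x_i$. The argument for
locatedness, applied to $s<b_i$, gives a good box on which $g_i<b_i$.
Now intersect these finitely many boxes.

The statement $y\inn V^g$ says that $g(\bar Q\setminus W)\subseteq V$
for some good $Q$. By (\ref{boxes}) it follows from $x\inn V$.
Conversely, given such a $Q$, compactness provides $\delta>0$ with the
following property. For each sub-box $Q'$ with sides below $\delta$ and
$\bar Q'\not\subseteq W$, the image $g(\bar Q'\setminus W)$ lies in a
box whose closure is inside $V$. Take $Q'$ containing $y$, and apply
(\ref{boxes}).

Finally, suppose $y$ is Cauchy. Then goodness is $\Sigma^0_1$ in
sequences and moduli for $y$, and so is the relation $x\in B$. For each
$k$, take the least witness to the statement that $x$ lies in a box
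with sides below $2^{-k}$. The centers of these boxes converge to $x$
with a modulus. Only unique choice was used.
\end{proof}

\subsection{The Construction of the Scheme}

We use the triangulation theorem \cite[Theorem 9.2.1]{BCR}, over the
real algebraic numbers. Given a compact semialgebraic set and finitely
many semialgebraic subsets, there is a semialgebraic homeomorphism onto
it from a finite simplicial complex, such that each of the subsets is a
union of images of open simplices. A triangulation can be computed:
enumerate the candidates, and test them by Tarski's procedure.

Identify $\R^n$ with $(-1,1)^n$ by a semialgebraic homeomorphism.
Triangulate $[-1,1]^n$ compatibly with the open cube and with the sets
$\{p>0\}$ for the atoms of $\varphi$. Let $P$ be the set of open
simplices that are mapped into the open cube, ordered by the face
relation. It is closed upwards in the complex. For $\sigma\in P$, let
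$C_\sigma\subseteq\R^n$ be the corresponding cell, and let
$\St_\sigma=\bigcup_{\tau\ge\sigma}C_\tau$ be its open star. The
following facts are immediate.
\begin{itemize}
\item The cells partition $\R^n$, and
$C_\sigma\subseteq\overline{C_\tau}$ when $\sigma\le\tau$.
\item The stars cover $\R^n$, and
$\St_\sigma\cap\St_\tau=\bigcup_{\rho\ge\sigma,\tau}\St_\rho$.
\item For each atom,
$\{p>0\}=\bigcup\{\St_\sigma: C_\sigma\subseteq\{p>0\}\}$.
\end{itemize}

\begin{definition}
Take a propositional variable $r_\sigma$ for each $\sigma\in P$. Let
$D$ be the formula
\[
\bigvee_\sigma r_\sigma\ \wedge\
\bigwedge_{\sigma\le\tau}(r_\tau\to r_\sigma)\ \wedge\
\bigwedge_{\sigma,\tau}\Bigl(r_\sigma\wedge r_\tau\to\bigvee_{\rho\ge\sigma,\tau}r_\rho\Bigr).
\]
Let $\varphi^P$ result from $\varphi$ by replacing each atom $p>0$ with
$\bigvee\{r_\sigma: C_\sigma\subseteq\{p>0\}\}$. Then $\theta_\varphi$
is $D\to\varphi^P$.
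\end{definition}

By induction on the size of a nonempty $T\subseteq P$, IPC proves
\begin{equation}\label{joins}
D\wedge\bigwedge_{\sigma\in T}r_\sigma\ \to\
\bigvee\{r_\rho:\rho\text{ is an upper bound of }T\}.
\end{equation}

We also need a map from weights to points. For nonempty $T\subseteq P$,
let $O_T=\{y\in\R^P: y_\sigma>0\text{ for all }\sigma\in T\}$. Let $U$
be the union of all the $O_T$. Let $W$ be the union of those $O_T$ for
which $T$ has no upper bound.

If $y\in U\setminus W$, then the members of
$T(y)=\{\sigma:y_\sigma>0\}$ are faces of a common simplex. Writing
$b_\sigma$ for the barycenter of $\sigma$, we can form the point
\[
\frac{\sum_\sigma\max(y_\sigma,0)\,b_\sigma}{\sum_\sigma\max(y_\sigma,0)} .
\]
It lies in the open simplex that is the least upper bound of $T(y)$.
Let $g(y)$ be its image in $\R^n$. Then $g$ is continuous and
semialgebraic on $U\setminus W$. Put
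\[
E_\sigma=\bigcup\{O_T:\text{ every upper bound of $T$ is}\ge\sigma\}.
\]
For $y\in U\setminus W$ we have
\begin{equation}\label{stars}
g(y)\in\St_\sigma\iff y\in E_\sigma .
\end{equation}

\subsection{The Final Proof}

\begin{proof}[Proof of Theorem \ref{elim}]
Work in $\CZFE$. Suppose that tuples $x$ and $y$ satisfy
\begin{equation}\label{match}
x\inn\St_\sigma\leftrightarrow y_\sigma>0\qquad(\sigma\in P).
\end{equation}
By Lemma \ref{opens}, $D$ then holds of the statements $y_\sigma>0$.
Moreover, each atom of $\varphi(x)$ is equivalent to the disjunction
that replaces it. So $\varphi(x)$ is equivalent to $\varphi^P$ at $y$.
It suffices to find a matching $y$ for every $x$, and a matching $x$
for every $y$ that satisfies $D$. In both cases Cauchy tuples must be
matched with Cauchy tuples.

Given $x$, apply Lemma \ref{maps} to the function
$z\mapsto\min(1,\mathrm{dist}(z,\R^n\setminus\St_\sigma))$ and to
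$V=(0,\infty)$. The function is taken to be $1$ if $\St_\sigma=\R^n$.
This gives $y_\sigma$ as required.

Given $y$ satisfying $D$, we have $y\inn U$. By (\ref{joins}) we also
have $\neg(y\inn W)$. Let $x$ be obtained from Lemma \ref{maps} for the
map $g$ above and the stars. By (\ref{stars}), the open sets
$(\St_\sigma)^g$ and $E_\sigma$ have the same union with $W$. Hence, by
Lemma \ref{opens},
\[
x\inn\St_\sigma\ \leftrightarrow\ y\inn(\St_\sigma)^g\ \leftrightarrow\ y\inn E_\sigma .
\]
If $y_\sigma>0$, then $y\inn E_\sigma$, as we see by taking
$T=\{\sigma\}$. If $y\inn E_\sigma$, then (\ref{joins}) gives
$y_\rho>0$ for some $\rho\ge\sigma$, and $D$ gives $y_\sigma>0$. This
proves (\ref{match}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
(a) implies (b) by Theorem \ref{elim}, and (b) trivially implies (c).

Assume (a), and let $f:X\to\R^n$ be continuous. The assignment
$r_\sigma\mapsto f^{-1}(\St_\sigma)$ gives $D$ the value $X$, and gives
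$\varphi^P$ the value $\val\varphi$. So (d) holds, and with it (e) and
(f).

Now assume that (a) fails, and let $X$ be $\R$ or Baire space. Some
assignment of open sets gives a point $t\in\val D\setminus\val{\varphi^P}$.
Pass to an open neighborhood of $t$ that is contained in $\val D$ and
homeomorphic to $X$. Choose continuous functions $y_\sigma$ on it with
$\{y_\sigma>0\}=\val{r_\sigma}$. At each point the tuple $y$ satisfies
$D$ classically. So $f=g\circ y$ is defined and continuous, and
$f^{-1}(\St_\sigma)=\val{r_\sigma}$ by (\ref{stars}). Therefore
$t\notin\val\varphi$, and (e) and (f) fail.

The model over Baire space satisfies $\mathrm{IZF}+\mathrm{DC}$ and
$\R^c=\R^d$. So (c) fails as well.
\end{proof}

It follows that the model over $\R$, which is the one recast as a
Kripke model in \cite[Section 2]{LR}, separates the two continua as
widely as universal sentences can.

\begin{corollary}
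In the topological model over $\R$, the sentence $\forall^c\varphi$
holds iff $\varphi$ is classically true, and $\forall^d\varphi$ holds
iff $\CZFE$ proves it.
\end{corollary}

\begin{proof}
The Cauchy reals of the model are locally constant, so formulas about
them are evaluated classically at each point. The second claim is
Theorem \ref{dich}.
\end{proof}

\noindent\underline{\bf Comments and Questions}
Theorem \ref{dich} shows that Subset Collection, Power Set, full
Separation and Dependent Choice prove no new universal laws about
either kind of real. This is so although, by \cite{LR}, the first of
them already makes a difference to whether $\R^d$ is a set.

Theorem \ref{elim} does not extend to $\forall\exists$ sentences. The
statement that every complex number has a square root is provable with
DC. For the Dedekind reals it fails in the model over the complex
plane, since there is no continuous square root near $0$. Suppose it
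were equivalent in $\CZFE$ to some $\theta^d$. Then $\theta^d$ would
hold over Baire space, so $\theta$ would be a theorem of IPC, and the
statement would be provable in $\CZFE$. Is there a natural extension of
the sign schemes that does capture the $\forall\exists$ laws?

\section{The Decision Problem}

Theorem \ref{dich} gives a decision method, but it passes through a
triangulation, which may be very large. For the upper bounds we bypass
the triangulation. For the lower bound we show that nested implications
can simulate quantifiers over reals.

\subsection{The Construction of Countermodels}

Let $\Phi$ be the set of subformulas of $\varphi$. The following
definition is a geometric form of the usual tableau method for IPC.

\begin{definition}
A \emph{state} is a set $\Gamma\subseteq\Phi$ with
$\bot\notin\Gamma$ which satisfies the following conditions, whenever
the compound formula is in $\Phi$.
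\begin{itemize}
\item $\psi\wedge\chi\in\Gamma$ iff $\psi\in\Gamma$ and $\chi\in\Gamma$.
\item $\psi\vee\chi\in\Gamma$ iff $\psi\in\Gamma$ or $\chi\in\Gamma$.
\item If $\psi\to\chi$ and $\psi$ are in $\Gamma$, then so is $\chi$.
\item If $\chi\in\Gamma$, then $\psi\to\chi\in\Gamma$.
\end{itemize}
The sets $S_\Gamma\subseteq\R^n$ are defined by downward recursion on
states. A point $a$ is in $S_\Gamma$ iff
\begin{enumerate}
\item[(i)] the atoms in $\Gamma$ are exactly the atoms of $\Phi$ true at $a$; and
\item[(ii)] for each $\psi\to\chi\in\Phi\setminus\Gamma$ with
$\psi\notin\Gamma$, the point $a$ is in the closure of
$\bigcup\{S_{\Gamma'}:\Gamma'\supsetneq\Gamma,\ \psi\in\Gamma',\ \chi\notin\Gamma'\}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{states}
$\varphi$ is constructive iff $S_\Gamma=\emptyset$ for every state
$\Gamma$ with $\varphi\notin\Gamma$.
\end{lemma}

\begin{proof}
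Suppose $\varphi$ is not constructive. Then there is a finite Kripke
model in which $D$ holds everywhere and $\varphi^P$ fails at some node.
At each node $w$, the set $\{\sigma:w\models r_\sigma\}$ is finite,
nonempty and directed. So it has a greatest element $\sigma(w)$, and
$w\mapsto\sigma(w)$ is monotone.

Let $\Gamma_w=\{\psi\in\Phi:w\models\psi^P\}$, which is a state. We
show that $C_{\sigma(w)}\subseteq S_{\Gamma_w}$, by downward induction
on $\Gamma_w$. Clause (i) holds because $w\models(p>0)^P$ iff
$C_{\sigma(w)}\subseteq\{p>0\}$. For (ii), choose $v\ge w$ satisfying
$\psi^P$ but not $\chi^P$. Then $\Gamma_v\supsetneq\Gamma_w$, and
\[
C_{\sigma(w)}\subseteq\overline{C_{\sigma(v)}}\subseteq\overline{S_{\Gamma_v}} .
\]
At a node where $\varphi^P$ fails we obtain a nonempty $S_\Gamma$ with
$\varphi\notin\Gamma$.

For the converse, let $X=\{(a,\Gamma):a\in S_\Gamma\}$. Its basic open
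sets are $\{(b,\Gamma')\in X: b\in O,\ \Gamma'\supseteq\Gamma\}$, for
$O\subseteq\R^n$ open and $\Gamma$ a state. Let $f$ be the first
projection. We claim that
\[
\val\psi=\{(a,\Gamma)\in X:\psi\in\Gamma\}\qquad(\psi\in\Phi).
\]
The proof is by induction, and only implication needs comment. If
$\psi\to\chi\in\Gamma$, then every state that extends $\Gamma$ and
contains $\psi$ contains $\chi$. Suppose instead that
$\psi\to\chi\notin\Gamma$, so that $\chi\notin\Gamma$. If
$\psi\in\Gamma$, then $(a,\Gamma)$ itself is in
$\val\psi\setminus\val\chi$. If $\psi\notin\Gamma$, then by (ii) every
neighborhood of $(a,\Gamma)$ meets that set.

So if some $S_\Gamma$ with $\varphi\notin\Gamma$ is nonempty, then
$\varphi$ is not valid on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compl}, parts 1 and 2]
Code subsets of $\Phi$ by tuples of real variables with values $0$ and
$1$. Let $S^0(a,\Gamma)$ be false. Let $S^{j+1}(a,\Gamma)$ say that
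$\Gamma$ is a state satisfying (i), and that for every $i$ and every
$\epsilon>0$ the following holds. If $i$ is the number of an
implication $\psi\to\chi$ as in (ii), then there are $b$ and $\Gamma'$
with
\[
|a-b|^2<\epsilon,\qquad\Gamma'\supsetneq\Gamma,\qquad
\psi\in\Gamma',\qquad\chi\notin\Gamma',\qquad S^j(b,\Gamma').
\]
Here $i$ is a real variable, so $S^j$ need occur only once in
$S^{j+1}$. Thus $S^{|\Phi|+1}$ can be written down in polynomial time.
It defines the relation $a\in S_\Gamma$, since a chain of states has at
most $|\Phi|+1$ members. Lemma \ref{states} now gives the reduction.
The theory of the real field is in EXPSPACE \cite{BKR}.

Suppose next that the atoms are $p_1>0,\dots,p_m>0$ with each $p_i$
affine. For $s\in\{-,0,+\}^m$, let $A_s$ be the convex set on which the
$p_i$ have the signs $s_i$. Linear programming decides whether it is
empty. For nonempty $A_s$ and $A_t$, the conditions
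\[
A_s\cap\overline{A_t}\ne\emptyset,\qquad
A_s\subseteq\overline{A_t},\qquad
s_i\in\{0,t_i\}\text{ for all }i
\]
are equivalent. By induction, each $S_\Gamma$ is a union of sets $A_s$.
Whether $A_s\subseteq S_\Gamma$ is therefore decided by a recursion on
pairs $(s,\Gamma)$ of depth at most $|\Phi|+1$. This takes polynomial
space.

For hardness, $\theta(y_1>0,\dots,y_m>0)$ is valid on $\R$ iff $\theta$
is a theorem of IPC, and IPC is PSPACE-complete \cite{St}.
\end{proof}

\subsection{Simulating a Computation}

Fix a nondeterministic one-tape machine for a language in NEXPTIME. We
may assume that it has a single accepting configuration, which it can
repeat. Then an input is accepted iff this configuration is reached in
exactly $2^N$ steps, where $N$ is polynomial in the length of the
input.

We use the familiar piecewise affine coding of Turing machines
\cite{KCG}. If there are $s$ tape symbols, write them as the even
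digits in base $2s$, with $0$ for the blank. A configuration is coded
by a point of $[0,1]^3$. One coordinate is a rational naming the state.
The other two have the two halves of the tape as their expansions.

The leading digit of such an expansion is $d$ iff the number lies in
$[d/2s,(d+1)/2s]$, and these closed intervals are disjoint. Pushing or
popping a given digit is an affine operation. So there is a set
$F_0\subseteq[0,1]^3\times[0,1]^3$, a finite union of closed rational
polyhedra, with the following property. If $A$ codes a configuration,
then $(A,B)\in F_0$ iff $B$ codes one of its successors.

Following Savitch \cite{Sa}, put
\[
F_k=\{(A,B):\exists M\in[0,1]^3\ \bigl((A,M)\in F_{k-1}\wedge(M,B)\in F_{k-1}\bigr)\}.
\]
Each $F_k$ is compact. The input is accepted iff $(A^*,B^*)\in F_N$,
where $A^*$ and $B^*$ code the initial and the accepting configuration.
These are rational points of polynomial size.

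The task is to express the quantifier $\exists M$ without quantifiers.
A continuous function cannot jump, so a variable cannot simply take a
fresh value at a nearby point. But the \emph{ratio} of two variables
can do so, near a point where both vanish. This is where multiplication
is needed.

For $0\le k\le N$, take a variable $w_k$ and triples of variables
$a_k,b_k$. For $k\ge1$, take also variables $v_k,z_k$ and a triple
$m_k$. Where the denominators are positive, write
\[
A_k=a_k/w_k,\qquad B_k=b_k/w_k,\qquad M_k=m_k/v_k .
\]
The complement of $F_0$ is defined by a conjunction of disjunctions of
strict affine inequalities. Homogenize these to get a formula
$\varphi_0$ in $a_0,b_0,w_0$. Where $w_0>0$, it says that
$(A_0,B_0)\notin F_0$. For $k\ge1$ let
\begin{align*}
H_k&:\quad v_k>0\ \wedge\ 0\le m_k\le v_k,\\
L_k&:\quad w_{k-1}>0\ \wedge\ w_ka_{k-1}=w_{k-1}a_k\ \wedge\ v_kb_{k-1}=w_{k-1}m_k,\\
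R_k&:\quad w_{k-1}>0\ \wedge\ v_ka_{k-1}=w_{k-1}m_k\ \wedge\ w_kb_{k-1}=w_{k-1}b_k,
\end{align*}
where relations between triples are read coordinatewise. Let
$\varphi_k$ be
\[
\bigl(H_k\wedge(\varphi_{k-1}\to z_k>0)\bigr)\to
\bigl((L_k\to z_k>0)\vee(R_k\to z_k>0)\bigr).
\]
The variable $z_k$ stands in for $\varphi_{k-1}$, so that this formula
occurs only once. The device is Statman's \cite{St}. All atoms are
homogeneous of degree at most $2$.

\begin{lemma}\label{sound}
For any space and any continuous interpretation of the variables, if
$w_k(t)>0$ and $t\notin\val{\varphi_k}$, then
$(A_k(t),B_k(t))\in F_k$.
\end{lemma}

\begin{proof}
The formula $\varphi_0$ contains no implication, so it is evaluated
pointwise. This settles $k=0$.

Let $k\ge1$, and let $O$ be the open set
$\val{w_k>0\wedge H_k\wedge(\varphi_{k-1}\to z_k>0)}$. Every
neighborhood of $t$ contains a point $t'\in O$ that is in neither
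$\val{L_k\to z_k>0}$ nor $\val{R_k\to z_k>0}$.

Fix such a $t'$. Each of its neighborhoods contains a point
$t''\in O\cap\val{L_k}$ with $z_k(t'')\le0$. Then
$t''\notin\val{\varphi_{k-1}}$ and $w_{k-1}(t'')>0$. The equations of
$L_k$ give $(A_{k-1},B_{k-1})=(A_k,M_k)$ at $t''$. By the inductive
hypothesis this pair is in $F_{k-1}$. Since $F_{k-1}$ is closed, we get
$(A_k,M_k)\in F_{k-1}$ at $t'$.

In the same way, $R_k$ gives $(M_k,B_k)\in F_{k-1}$ at $t'$. By $H_k$
we have $M_k(t')\in[0,1]^3$. So $(A_k,B_k)\in F_k$ at $t'$. Since $F_k$
is closed, the same holds at $t$.
\end{proof}

\begin{lemma}\label{complete}
If $(A,B)\in F_k$, then there are a bounded metric space $X$, a point
$t\in X$, and bounded continuous interpretations of the variables, such
that $t\notin\val{\varphi_k}$ and $w_k,a_k,b_k$ are the constants
$1,A,B$.
\end{lemma}

\begin{proof}
For $k=0$, take a single point.

For $k\ge1$, choose $M$ witnessing $(A,B)\in F_k$. The inductive
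hypothesis provides pointed spaces for $(A,M)$ and for $(M,B)$. For
$j\ge1$, let $(Y_j,t_j)$ be a copy of the first if $j$ is odd and of
the second if $j$ is even, rescaled to have diameter at most $1/j$. Let
$X$ consist of disjoint clopen copies of the $Y_j$, together with a
point $t$ to which they converge.

Interpret the variables of $\varphi_{k-1}$ on $Y_j$ by $1/j$ times the
given functions, and by $0$ at $t$. Let $z_k$ be the distance to $t_j$
on $Y_j$, and $0$ at $t$. Let $w_k,a_k,b_k,v_k,m_k$ be the constants
$1,A,B,1,M$. All these functions are bounded and continuous.

Since the atoms are homogeneous, $t_j\notin\val{\varphi_{k-1}}$ for all
$j$. That set is open, so it omits $t$ too. Thus
$\val{\varphi_{k-1}}\subseteq\val{z_k>0}$, and the antecedent of
$\varphi_k$ has value $X$.

The formula $L_k$ holds throughout $Y_j$ for odd $j$, and $R_k$ does so
for even $j$. Also $z_k(t_j)=0$. Hence neither disjunct of the
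consequent holds at $t$.
\end{proof}

\subsection{The Final Proof}

\begin{proof}[Proof of Theorem \ref{compl}, part 3]
Let $\varphi$ be
\[
(w_N=1\wedge a_N=A^*\wedge b_N=B^*)\to\varphi_N ,
\]
with denominators cleared. It can be computed from the input in
polynomial time, and its atoms have degree at most $2$. By Lemmas
\ref{sound} and \ref{complete}, it fails to be valid on some space iff
$(A^*,B^*)\in F_N$. By Theorem \ref{dich}, then, $\varphi$ is
constructive iff the input is not accepted.
\end{proof}

\begin{corollary}
No polynomial in the length of $\varphi$ bounds the length of a
shortest proof of $\forall^c\varphi$ in $\mathrm{IZF}+\mathrm{DC}$, as
$\varphi$ ranges over the constructive formulas with atoms of degree at
most $2$.
\end{corollary}

\begin{proof}
Otherwise these formulas would form a set in NP, and
$\mathrm{NEXPTIME}\subseteq\mathrm{coNP}$. That gives
$\mathrm{NP}=\mathrm{coNP}=\mathrm{NEXPTIME}$, contrary to the
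nondeterministic time hierarchy theorem.
\end{proof}

\noindent\underline{\bf Comments and Questions}
We have not closed the gap between coNEXPTIME and EXPSPACE. The
countermodels of Section 3.2 choose reals existentially and branch
universally in only two ways. It is not clear whether a universal
quantifier over reals can be simulated as well.

It is also natural to ask whether Theorem \ref{elim} holds with the
exponential function in the language. Triangulations are still
available there, but the decidability used in Section 2.1 is not known.

The results above concern universal laws only. They do not settle the
deeper set-theoretic questions that surround the Dedekind reals and the
theories of \cite{LR}, such as the consistency strength of IZF with
Replacement in place of Collection.

\end{document}
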